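\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf Slopes of cumulative pion spectra and the density of fusing strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\maketitle

\begin{abstract}
Cumulative pion production is considered in the cell version of the color string fusion model, where the spectra have so far been obtained by Monte-Carlo methods. In the high-energy limit all moments of the spectrum are found in closed form, for any number of fused strings and any nuclear geometry. The slope in the scaling variable $x$, averaged with any power of $x$, is proved to decrease strictly with the string density $\eta$. At $\eta=1$ it equals 6.37 around $x=1.6$ and 6.74 around $x=2.2$, and it varies approximately as $-1.3\ln\eta$. This replaces the earlier estimate of 5 to 5.6; the published fit for Pb-Pb collisions is shown to violate an exact sum rule of the model. At large $x$ the spectrum is not exponential: its slope grows as $\ln(x/\eta)+\frac52\ln\ln x$. At low density the distribution of string ends for $1<x<2$ is close to $(1-x/2)^4/x$, which is the functional form fitted to the unfolded Cu-Au jet data from RHIC.
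\end{abstract}

\section{Introduction}

A particle which leaves a nuclear collision with more longitudinal momentum than one nucleon brings in must have received it from several nucleons. Such cumulative particles therefore probe rare dense configurations of nuclear matter. They have been measured for half a century \cite{baldin,niki} and remain under study both at low energies \cite{fragm} and at RHIC \cite{bland}. Their spectra fall roughly exponentially with the momentum fraction $x$, and the slope changes little from one nucleus to another. Any model of the effect has to account for the value of this slope and for its stability.

The existing explanations invoke few-nucleon correlations \cite{fs}, multiquark clusters \cite{efremov,brave} or successive collisions inside the nucleus \cite{moto}. In the color string picture the required momentum is collected by fusion of strings \cite{brapaj}. Armesto et al.\ studied this mechanism in a Monte-Carlo code with fusion of pairs \cite{armesto}. Braun, Ferreiro, del Moral and Pajares admitted any number of strings, fixed the fragmentation of a fused string by sum rules, and observed numerically that the slope falls with the string density \cite{bfmp}.

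The latest and closest work is that of Braun \cite{braun}, who reformulated the model for pions on a transverse lattice. His simulation, with up to five strings in a cell, was described by $Ce^{-\beta x}$ at $1<x<3$ with $\beta=5.0$, 5.6, 5.2 and 5.3 for p-Ta, Cu-Cu, Au-Au and Pb-Pb collisions. Two questions were left open there. One is the origin of the variation of $\beta$. The other is the disagreement with the unfolded jet spectra of \cite{bland}, which are power-like.

Here we treat the model of \cite{braun} analytically. We obtain its moments and averaged slopes exactly, with no limit on the number of fused strings, and prove that the slopes are ordered by the string density. This yields bounds valid for any nuclear profile and centrality, explains why copper gives a steeper spectrum than gold, and corrects the values of the slope. We also derive the behavior at large $x$ and show that a power-like form arises in the model at low density.

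Several ingredients are known. Binomial and Poisson distributions of fused strings were used in \cite{brapaj,bfmp}, and the cell picture was treated analytically for correlations in \cite{veko}. The ordering argument of Section 3.2 belongs to the theory of total positivity. Karlin and Proschan \cite{karpro} proved that convolution powers of a log-concave density are ordered (see also \cite{derbazi}). The quark distribution is not log-concave, so we work with this distribution multiplied by $x$, as Hansen did for infinitely divisible laws \cite{hansen}. Section 5.1 uses Cram\'er's method of exponential reweighting. All the proofs we need are given below. The numbers in Section 6 were evaluated by hand from explicit sums, and no simulation is involved.

\section{The model}

We take the model from \cite{braun}. Each of the $A$ nucleons of the projectile is the origin of two valence strings. For pion production the momentum fraction $y$ at the upper end of either string has the distribution
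\beq
q(y)=\frac{8}{3\pi}\,y^{-1/2}(1-y)^{3/2},\qquad 0<y<1 .
\label{q}
\eeq
The transverse plane is divided into cells of the area of one string, and the strings in a cell fuse. If both strings of one nucleon fall into the same cell they are not counted. A string of order $n$ thus comes from $n$ different nucleons, and its end is the sum of $n$ independent variables,
\[
X_n=y_1+\dots+y_n .
\]
The density $p_n$ of $X_n$ is the $n$-fold convolution of (\ref{q}). We put $X_0=0$, so that $p_0$ is the delta function.

A string with its end at $X$ emits pions with the rapidity density $\frac32\alpha_n(1-x/X)^{\alpha_n-1}$, where $\frac32$ is the average flavor factor. Let $N_n$ be the mean number of strings of order $n$. The multiplicity per unit rapidity is
\beq
\mu(x)=\frac32\sum_{n\ge1}N_n\int_x^\infty dX\,p_n(X)\,\alpha_n\Big(1-\frac xX\Big)^{\alpha_n-1}.
\label{mu}
\eeq
The momentum and multiplicity sum rules give, at total rapidity $Y$ (Eq.~(19) of \cite{braun}),
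\beq
\alpha_n=\sqrt n\,\Big[1+\frac2Y\Big(\ln\frac Xn+\psi(1)-\psi(\alpha_n)\Big)\Big]^{-1}.
\label{alY}
\eeq
Since $X\le n$, any solution with $\alpha_n\ge1$ obeys $\alpha_n\ge\sqrt n$. Unless stated otherwise we work in the high-energy limit
\beq
\alpha_n=\sqrt n .
\label{al}
\eeq

The last form of the convolution printed in Eq.~(25) of \cite{braun} lacks the normalization constants and the factor $y^{-1/2}$ for one of the strings. We use the normalized probabilities which follow from (\ref{q}).

\section{Fragmentation spectra and their slopes}

\subsection{Moments of the spectrum}

The spectrum (\ref{mu}) need not be an exponential, so its slope has to be defined. We average the local slope $-\mu'/\mu$ with the weight $x^k\mu(x)$, $k=1,2,\dots$. Integration by parts gives
\beq
\beta_k\equiv\frac{\int_0^\infty dx\,x^k\,[-\mu'(x)]}{\int_0^\infty dx\,x^k\mu(x)}=\frac{kI_{k-1}}{I_k},
\qquad I_k=\int_0^\infty dx\,x^k\mu(x).
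\label{bk}
\eeq
For $\mu=Ce^{-\beta x}$ every $\beta_k$ equals $\beta$. The weight then has its maximum at $x_k=k/\beta_k$ and a relative width $1/\sqrt{k+1}$. So $\beta_k$ measures the slope around $x_k$. We shall see that $k=10$ and $k=15$ together cover the interval $1<x<3$.

The generating function of (\ref{q}) is
\beq
M(s)=\int_0^1dy\,q(y)e^{sy}={}_1F_1\Big(\frac12;3;s\Big).
\eeq
Define $c_k(n)$ by $M(6t)^n=\sum_kc_k(n)t^k$, where the factor 6 only keeps the numbers convenient. Then $\la X_n^k\ra=k!\,6^{-k}c_k(n)$, and the $c_k(n)$ are rational numbers given by
\beq
c_k(1)=\frac{6^k(1/2)_k}{(3)_k\,k!},\qquad
c_k(n)=\sum_{j=0}^kc_j(1)\,c_{k-j}(n-1).
\label{ck}
\eeq
The integral over $x$ is a beta function:
\beq
\int_0^Xdx\,x^k\alpha\Big(1-\frac xX\Big)^{\alpha-1}=\frac{X^{k+1}}{\Pi_k(\alpha)},
\qquad \Pi_k(\alpha)=\prod_{i=1}^k\Big(1+\frac\alpha i\Big).
\label{Pi}
\eeq
Inserting this into (\ref{mu}) we find
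\beq
I_k=\frac32\,\frac{(k+1)!}{6^{k+1}}\sum_nN_nW_k(n),\qquad
W_k(n)=\frac{c_{k+1}(n)}{\Pi_k(\alpha_n)} .
\label{Ik}
\eeq
For a finite nucleus $\mu$ has bounded support, so these moments determine it completely. The slope becomes
\beq
\beta_k=\frac{\sum_nN_nW_k(n)\,b_k(n)}{\sum_nN_nW_k(n)},
\label{main}
\eeq
where
\beq
b_k(n)=(k+\alpha_n)\frac{\la X_n^k\ra}{\la X_n^{k+1}\ra}
=\frac{6(k+\alpha_n)}{k+1}\,\frac{c_k(n)}{c_{k+1}(n)}
\label{bn}
\eeq
is the slope for strings of order $n$ alone. The numbers $W_k(n)$ and $b_k(n)$ are universal. The nuclei enter only through $N_n$.

\subsection{Strings of different order}

Adding a string has two opposite effects. It moves the end $X_n$ up, which hardens the spectrum, and it raises $\alpha_n$, which softens it. We now show that the first effect always wins.

For two non-negative weights write $\omega\prec\tilde\omega$ if
\[
\omega(u)\tilde\omega(u')\ge\omega(u')\tilde\omega(u)\qquad\mbox{for all }u<u',
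\]
that is, if $\tilde\omega/\omega$ does not decrease. The relation survives when both weights are multiplied by the same non-negative function. For normalized weights,
\beq
\la\phi\ra_\omega-\la\phi\ra_{\tilde\omega}
=\int_{u<u'}du\,du'\,[\phi(u)-\phi(u')]\,[\omega(u)\tilde\omega(u')-\omega(u')\tilde\omega(u)],
\label{cheb}
\eeq
and likewise for sums. So if $\omega\prec\tilde\omega$, a decreasing function has the smaller mean with $\tilde\omega$ and an increasing function has the larger one.

\medskip
{\it Ordering of the string ends.} Put
\[
h(y)=yq(y)=\frac8{3\pi}\,y^{1/2}(1-y)^{3/2},
\]
with $h=0$ outside $(0,1)$. Unlike $q$, this function is log-concave. The $n$ terms of $X_n$ enter symmetrically, so that
\beq
xp_n(x)=nG_{n-1}(x),\qquad G_m(x)=\int du\,h(x-u)\,p_m(u).
\label{size}
\eeq
For $x<x'$ we split the double integral into the regions $u<u'$ and $u>u'$ and get
\begin{align*}
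G_{n-1}(x)&G_n(x')-G_{n-1}(x')G_n(x)\\
&=\int_{u<u'}du\,du'\,\big[h(x-u)h(x'-u')-h(x-u')h(x'-u)\big]\\
&\hspace{3cm}\times\big[p_{n-1}(u)p_n(u')-p_{n-1}(u')p_n(u)\big].
\end{align*}
The points $x-u$ and $x'-u'$ lie between $x-u'$ and $x'-u$ and have the same sum. By log-concavity the first bracket is therefore non-negative. Hence $p_{n-1}\prec p_n$ implies $G_{n-1}\prec G_n$, which by (\ref{size}) means $p_n\prec p_{n+1}$. The starting relation $p_0\prec p_1$ holds because $p_0$ is concentrated at zero. By induction
\beq
p_n\prec p_{n+1}\qquad\mbox{for all }n\ge0 .
\label{order}
\eeq

\medskip
{\it Ratio of moments.} The function $h$ vanishes at both ends of $(0,1)$, and
\[
h'(y)=\frac12\,q(y)-\frac32\,\frac{h(y)}{1-y}.
\]
Integrate the derivative of $h(y_1)X_n^k$ over $y_1$, average over the other $y_i$ and multiply by $n$. Using $n\la y_1X_n^{k-1}\ra=\la X_n^k\ra$ we obtain
\[
\Big(k+\frac n2\Big)\la X_n^k\ra=\frac{3n}2\Big\la\frac{y_1X_n^k}{1-y_1}\Big\ra .
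\]
Dividing by $\la X_n^{k+1}\ra=n\la y_1X_n^k\ra$ gives
\beq
\theta_n\equiv\Big(k+\frac n2\Big)\frac{\la X_n^k\ra}{\la X_n^{k+1}\ra}
=\frac32\,\frac{\int_0^1dy\,h(y)R_{n-1}(y)\,(1-y)^{-1}}{\int_0^1dy\,h(y)R_{n-1}(y)},
\label{theta}
\eeq
where $R_m(y)=\la(X_m+y)^k\ra$.

The derivative of $\ln R_m(y)$ is the mean of $k/(u+y)$ over $u$ with the weight $(u+y)^kp_m(u)$. By (\ref{order}) and (\ref{cheb}) this mean does not grow with $m$. So $R_n/R_{n-1}$ does not grow with $y$, that is, $hR_n\prec hR_{n-1}$. Since $1/(1-y)$ increases, (\ref{cheb}) and (\ref{theta}) give $\theta_{n+1}\le\theta_n$.

\medskip
{\it The slopes.} From (\ref{al}) and (\ref{bn}),
\[
b_k(n)=\theta_n\,\frac{k+\sqrt n}{k+n/2}.
\]
The derivative of the last fraction with respect to $n$ has the sign of $\frac k2(n^{-1/2}-1)-\frac14\sqrt n$, which is negative for $n\ge1$. Thus
\beq
b_k(n+1)<b_k(n)\qquad\mbox{for all }n,k\ge1 .
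\label{bdec}
\eeq

Now apply (\ref{cheb}) to the sum (\ref{main}). For two systems whose string numbers $N_n$ and $\tilde N_n$ are not proportional we arrive at our main inequality:
\beq
\boxed{\ N\prec\tilde N\quad\Longrightarrow\quad\tilde\beta_k<\beta_k\quad\mbox{for every }k\ge1.\ }
\label{thm}
\eeq

One can also compare different fragmentation laws. Let $\alpha_n=\kappa_n\sqrt n$ with constants $1\le\kappa_1\le\kappa_2\le\dots$. This imitates the finite-energy correction (\ref{alY}) without its dependence on $X$. Every slope (\ref{bn}) then becomes larger or stays the same. The weight $W_k(n)$ is divided by $\prod_i(i+\kappa_n\sqrt n)/(i+\sqrt n)$, which does not decrease with $n$. By (\ref{cheb}) and (\ref{bdec}) this cannot lower the mean of the original $b_k(n)$. So such a softening can only raise $\beta_k$ above its high-energy value.

\section{Probability of fused strings}

\subsection{Occupation of the cells}

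Let $T({\bf r})$ be the transverse distribution of a nucleon, normalized to unity. Let $g_c({\bf r})$ be the probability that a string of a nucleon at ${\bf r}$ lands in the cell $c$. A given nucleon supplies a counted string to this cell with probability
\[
w_c=2\int d^2r\,T({\bf r})\,g_c({\bf r})\,[1-g_c({\bf r})].
\]
The nucleons are placed independently. The quantity estimated by the Monte-Carlo procedure of \cite{braun} is therefore
\beq
N_n=\binom An\sum_cw_c^n(1-w_c)^{A-n}
=\sum_c(1-w_c)^A\,\frac{\eta_c^n}{n!}\prod_{i=0}^{n-1}\Big(1-\frac iA\Big),
\label{Nn}
\eeq
with $\eta_c=Aw_c/(1-w_c)$. For $w_c\ll1$ this is the mean number of strings in the cell. In nucleus-nucleus collisions only the overlap region contributes, and the sum over $c$ includes an average over impact parameters. Only the positivity of the weights in this sum will matter.

By (\ref{Nn}) the numbers $N_n/\binom An$ are moments of a positive measure. The Cauchy-Schwarz inequality shows that the ratio of consecutive moments does not decrease. In particular
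\beq
\frac{N_{n+1}}{N_n}\ge\frac{5N_5}{N_4}\,\frac{A-n}{(A-4)(n+1)},\qquad 4\le n<A .
\label{cs}
\eeq
Thus $N_4$ and $N_5$ bound all the higher string numbers from below.

\subsection{Dependence on density and atomic number}

Denote by $\beta_k(\eta)$ the slope (\ref{main}) for the Poisson numbers $N_n\propto\eta^n/n!$. For $\tilde\eta>\eta$ the ratio $(\tilde\eta/\eta)^n$ grows with $n$. So by (\ref{thm}) {\it the function $\beta_k(\eta)$ is strictly decreasing}.

The product over $i$ in (\ref{Nn}) decreases with $n$, so the slope of a cell in a finite nucleus is at least $\beta_k(\eta_c)$. The total slope is a weighted mean of the slopes of the cells. For any nuclear profile, target and centrality we therefore have
\beq
\beta_k\ge\beta_k(\eta_{max}),\qquad \eta_{max}=\max_c\eta_c .
\label{low}
\eeq

For an explicit example take a uniform sphere of radius $R$ and strings of radius $r_s$. We use the Poisson limit and neglect the nucleon size and the exclusion of pairs from one nucleon. Then $\eta(r)=\eta_0\sqrt{1-r^2/R^2}$ with $\eta_0=3Ar_s^2/R^2$, and integration over the plane gives
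\beq
N_n=\frac{2R^2}{r_s^2\eta_0^2}\,\frac1{n!}\int_0^{\eta_0}d\eta\,\eta^{n+1}e^{-\eta}.
\label{sphere}
\eeq
The same numbers, up to a common factor, describe collisions with a sharp-edged target of any size after integration over the impact parameter. Indeed each cell is covered by the target for the same area of impact parameters.

For $\tilde\eta_0>\eta_0$ we have
\[
\frac{\tilde N_n}{N_n}\propto1+
\frac{\int_{\eta_0}^{\tilde\eta_0}d\eta\,(\eta/\eta_0)^{n+1}e^{-\eta}}
{\int_0^{\eta_0}d\eta\,(\eta/\eta_0)^{n+1}e^{-\eta}} .
\]
The numerator grows with $n$ and the denominator falls. Since $\eta_0\propto A^{1/3}$, it follows from (\ref{thm}) that all the slopes $\beta_k$ strictly decrease with the atomic number of the fragmenting nucleus.

\section{Large cumulativity and low density}

In this section we take one cell in the Poisson limit. The number of strings $n$ is then a random variable with mean $\eta$. Their total momentum $X$ has $\la e^{sX}\ra=\exp\{\eta[M(s)-1]\}$. We drop the factor $\frac32$.

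\subsection{Large $x$}

Define $s(x)$ and $J(x)$ by
\beq
\eta M'(s)=x,\qquad J(x)=sx-\eta[M(s)-1],
\label{saddle}
\eeq
so that $J'(x)=s(x)$, which grows with $x$. Let $x>\eta/6$, which makes $s>0$. We allow the exponents to depend on $X$ and assume only $1\le\alpha_n\le K\sqrt n$ with a constant $K$. Note that $M\le6M'$ for $s\ge0$, because $\ln M$ is convex and $M'(0)=1/6$.

The emission function is at most $Kn$ and vanishes for $X<x$. Therefore
\[
\mu(x)\le K\la n\,e^{s(X-x)}\ra=K\eta M(s)\,e^{-J(x)}\le6Kx\,e^{-J(x)}.
\]

For a lower bound choose $\bar x$ such that $\bar x-2\sqrt{\bar x}=x+1$, and put $\bar s=s(\bar x)$. Multiply the probabilities by the normalized factor $\exp\{\bar s(X-\bar x)+J(\bar x)\}$. In the new distribution $X$ has mean $\bar x$ and variance $\eta M''(\bar s)\le\bar x$, and $n$ has mean $\eta M(\bar s)\le6\bar x$. By the Chebyshev and Markov inequalities the event
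\[
|X-\bar x|\le2\sqrt{\bar x},\qquad n\le24\bar x
\]
has a new probability of at least $\frac12$. Its original probability is then at least $\frac12\exp\{-J(\bar x)-2\bar s\sqrt{\bar x}\}$.

On this event $X\ge x+1$ and $\alpha_n\le5K\sqrt{\bar x}$, so the emission function is at least $(x+1)^{-5K\sqrt{\bar x}}$. Also $J(\bar x)\le J(x)+\bar s(2\sqrt{\bar x}+1)$. Together these give
\[
\ln\mu(x)\ge-J(x)-\bar s\,(4\sqrt{\bar x}+1)-5K\sqrt{\bar x}\,\ln(x+1)-\ln2 .
\]

At large $s$ the region $y\to1$ gives $M'(s)\simeq(2/\sqrt\pi)\,e^ss^{-5/2}$, so that $\bar s=O(\ln x)$. The two bounds then yield, for $x\to\infty$ at fixed $\eta$,
\beq
\ln\mu(x)=-\int_{\eta/6}^xdx'\,s(x')+O(\sqrt x\ln x),
\label{asy}
\eeq
\beq
s(x)=\ln\frac x\eta+\frac52\ln\ln x+\ln\frac{\sqrt\pi}2+o(1).
\label{sx}
\eeq
The mean slope over any interval $(x,x+\Delta)$ with $\sqrt x\ln x\ll\Delta\ll x$ is thus $s(x)+o(1)$. It grows without limit, but only logarithmically, and it does not depend on the fragmentation exponents. The density enters only through the term $-\ln\eta$.

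\subsection{Distribution of the string ends}

Suppose that a jet collects the whole forward momentum of its string. The jet spectrum is then
\[
f(x)=\sum_{n\ge1}N_np_n(x).
\]
For this spectrum the ordering holds at each point. The ratio $\tilde f(x)/f(x)$ is the mean of $\tilde N_n/N_n$ with the weight $N_np_n(x)$. By (\ref{order}) this weight moves to larger $n$, in the sense of $\prec$, as $x$ grows. So $N\prec\tilde N$ implies $f\prec\tilde f$: the denser system has a local slope which is nowhere larger.

Equation (\ref{saddle}) also has an exact meaning at finite $x$. Summing (\ref{size}) with Poisson weights gives, for $x>1$,
\[
xf(x)=\eta\int_0^1dy\,h(y)f(x-y).
\]
Subtracting $f(x)$ times the identity $x=\eta\int_0^1dy\,h(y)e^{s(x)y}$, we see that $f(x-y)-f(x)e^{s(x)y}$ must vanish at some $y$ in $(0,1)$. The mean slope of $f$ between $x-y$ and $x$ is then exactly $s(x)$. For instance $M'(5)=2.01$, so $s(2)\simeq5$ at $\eta=1$.

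At low density the interval $1<x<2$ is dominated by $n=2$. Substitute $y=x/2+t(1-x/2)$ in the convolution and put $\zeta=(2-x)/x$. Then
\begin{align}
p_2(x)&=\Big(\frac8{3\pi}\Big)^2\frac{(1-x/2)^4}{x/2}\int_{-1}^1dt\,\frac{(1-t^2)^{3/2}}{\sqrt{1-\zeta^2t^2}}\nonumber\\
&=\frac8{3\pi}\,\frac{(1-x/2)^4}{x/2}\;{}_2F_1\Big(\frac12,\frac12;3;\zeta^2\Big).
\label{p2}
\end{align}
The hypergeometric factor stays between 1 and $32/(9\pi)=1.13$ on the whole interval.

The higher orders are controlled by (\ref{size}). Since $h<0.28$ we have $xp_n(x)\le0.28\,n$, and so
\beq
0\le e^\eta f(x)-\frac{\eta^2}2\,p_2(x)\le\frac{0.28}x\,\eta\,(e^\eta-1-\eta),\qquad 1<x<2 .
\label{dil}
\eeq
The relative correction is of order $\eta$ at fixed $x$, although it is not uniformly small near $x=2$. In the dilute limit the model thus gives a power-like spectrum with its endpoint at $x=2$.

\section{Calculations}

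\subsection{Fixed density}

Table 1 lists the universal numbers which follow from (\ref{ck}), (\ref{Ik}) and (\ref{bn}). With it the slope for any geometry is the ratio of two short sums.

\begin{center}
{\bf Table 1}\\[0.2cm]
\begin{tabular}{|r|r|r|r|r|}
\hline
$n$&$W_{10}(n)$&$b_{10}(n)$&$W_{15}(n)$&$b_{15}(n)$\\\hline
1&0.001782&13.619&$7.71\cdot10^{-6}$&18.581\\
2&0.08956&8.628&0.004787&10.969\\
3&0.7389&7.020&0.1268&8.538\\
4&3.336&6.138&1.186&7.322\\
5&11.01&5.545&6.687&6.552\\
6&29.86&5.104&27.85&6.000\\
7&70.70&4.757&94.53&5.576\\
8&151.4&4.471&276.8&5.235\\
9&299.7&4.230&723.6&4.950\\
10&557.4&4.023&1730&4.707\\
11&984.9&3.842&3845&4.496\\
12&1667&3.681&8042&4.310\\\hline
\end{tabular}
\end{center}

The omitted terms can be bounded. By Jensen's inequality $\la(X_n/n)^{k+1}\ra$ does not grow with $n$, so $W_k(n+1)\le(1+1/n)^{k+1}W_k(n)$. For $\eta\le1.5$, $k\le15$ and $n\ge12$, each term $W_k(n)\eta^n/n!$ is therefore followed by one smaller by a factor of at most 0.42. With (\ref{bdec}) and Table 1, the terms with $n>12$ then change the slopes by less than 0.01. The results are shown in Table 2.

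\begin{center}
{\bf Table 2}\\[0.2cm]
\begin{tabular}{|r|r|r|r|r|}
\hline
$\eta$&$\beta_{10}(\eta)$&$x_{10}$&$\beta_{15}(\eta)$&$x_{15}$\\\hline
0.25&8.19&1.22&8.55&1.75\\
0.5&7.28&1.37&7.66&1.96\\
1.0&6.37&1.57&6.74&2.22\\
1.5&5.83&1.71&6.20&2.42\\\hline
\end{tabular}
\end{center}

To within 0.02 these entries are reproduced by
\beq
\beta_{10}\simeq6.37-1.32\ln\eta,\qquad \beta_{15}\simeq6.74-1.32\ln\eta .
\label{law}
\eeq
So the logarithmic dependence on the density, and the growth of the slope with $x$, are already present at $x<3$. By (\ref{low}), any nucleus with $\eta_{max}\le1.5$ has
\beq
\beta_{10}>5.8,\qquad\beta_{15}>6.1
\label{univ}
\eeq
at every centrality. These bounds remain valid for the softer exponents considered at the end of Section 3.2.

\subsection{pA and AA}

With $r_s=0.3$ fm and $R=1.2A^{1/3}$ fm, as quoted in \cite{braun}, the uniform sphere has $\eta_0=\frac3{16}A^{1/3}$. Equations (\ref{main}) and (\ref{sphere}) then give Table 3, where the last digit is subject to rounding.

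\begin{center}
{\bf Table 3}\\[0.2cm]
\begin{tabular}{|l|r|r|r|r|r|}
\hline
&$A$&$\eta_0$&$\beta_{10}$&$\beta_{15}$&$\beta$ of \cite{braun}\\\hline
Cu&63&0.746&7.05&7.37&5.6\\
Ta&181&1.061&6.57&6.90&5.0\\
Au&197&1.091&6.53&6.86&5.2\\
Pb&208&1.111&6.51&6.83&5.3\\\hline
\end{tabular}
\end{center}

The slopes vary approximately as $-0.45\ln A$. Their absolute values depend on the cell area through $\eta_0$, and the string numbers tabulated in \cite{braun} correspond to a somewhat higher density than (\ref{sphere}). So we also insert those numbers directly.

For central Pb-Pb collisions they are
\[
N_1,\dots,N_5=148,\ 66,\ 25,\ 8.2,\ 2.26 .
\]
Keeping only these five, as in \cite{braun}, we find
\beq
\beta_{10}=6.38,\qquad\beta_{15}=7.09,\qquad I_{10}=12.7,\qquad I_{15}=315 .
\label{pb}
\eeq
The fit quoted for this case is $\mu=572\,e^{-5.3x}$ at $1<x<3$. From this interval alone it gives
\[
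\int_1^3dx\,x^{10}\mu=20.1,\qquad\int_1^3dx\,x^{15}\mu=1.0\cdot10^3 .
\]
These exceed the complete moments (\ref{pb}) by factors of 1.6 and 3.2.

Finite energy does not remove the conflict. The function $\Pi_k(\alpha)$ grows with $\alpha$ and (\ref{alY}) gives $\alpha_n\ge\sqrt n$, so (\ref{Ik}) is an upper bound on the moments, even with exponents depending on $X$. The finite-energy change in the normalization of the emission function is below one per cent at 5.02 TeV for $X>1$. The published fit is thus inconsistent with the model as specified in Section 2. We cannot tell from the text of \cite{braun} where the difference arises.

Next consider strings with $n>5$, which were reported as absent in \cite{braun}. For the same Pb-Pb numbers, (\ref{cs}) requires
\[
N_6\ge0.516,\quad N_7\ge0.100,\quad N_8\ge0.0170,\quad N_9\ge0.00256,\quad N_{10}\ge0.00034 .
\]
By Table 1 these strings supply at least a quarter of $I_{10}$ and at least half of $I_{15}$. Let $N^*$ be the sequence continued up to $n=10$ with equality in (\ref{cs}), and zero beyond. Then $N^*\prec N$, and (\ref{thm}) gives
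\beq
\beta_{10}\le6.01,\qquad\beta_{15}\le6.35
\eeq
for the complete spectrum. Cutting the sum at $n=5$ therefore raises the slope near $x=2.3$ by at least 0.7.

Finally we turn to the variation between systems. The ratios of the central Au-Au to Cu-Cu string numbers in \cite{braun} are 0.84, 3.1, 5.0, 7.7 and 12.9 for $n=1,\dots,5$.\footnote{The entry $N_1=166$ for Cu exceeds $2A$ and is presumably a misprint. Any value above 45 leaves the ordering intact.} They increase, so by (\ref{thm}) copper must have the steeper spectrum. The three centrality classes of Au-Au are ordered in the same way. With $n\le5$ they give $\beta_{10}=6.39$, 6.58 and 6.91 from central to peripheral collisions. The tabulated numbers for Ta and for central Au and Pb give 6.44, 6.39 and 6.38, so geometry cannot account for the spread from 5.0 to 5.3 quoted for these nuclei.

\section{Discussion}

At high energy the slope of cumulative pions in the string fusion model is given by the explicit sum (\ref{main}). It is not a universal constant. It falls strictly with the string density, and hence with the atomic number, and it rises slowly with $x$. Both dependences are logarithmic, which is why the spectra look like one exponential with a common slope. The difference of about 0.5 between copper and gold is a necessary consequence of their different thickness. A difference of the same size is predicted between central and peripheral Au-Au collisions.

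For p-Ta collisions we obtain slopes of 6.6 to 6.9. The data of \cite{niki}, after separation of the transverse momentum dependence, were found in \cite{bfmp} to have the slope 7.15. This is much closer to our values than to 5.0. The comparison is only indicative, since the energy is low and an earlier analysis quoted slopes of 5 to 6 for the invariant cross-section \cite{armesto}.

The unfolded spectra of jets in peripheral Cu-Au collisions were fitted in \cite{bland} by
\[
\frac{dN}{dE}\propto\Big(1-\frac E{E_0}\Big)^\gamma\Big(\frac E{E_0}\Big)^{-\delta}.
\]
With $x=E/(100\mbox{ GeV})$, our dilute limit (\ref{p2}) has this form up to a factor varying by 13\%. It has $E_0=200$ GeV, $\gamma=4$ and $\delta=1$, with no adjustable parameter. For the jet radius 0.7 the measured values are $E_0=197.5\pm7.6$ GeV, $\gamma=3.8\pm0.3$ and $\delta=0.4\pm0.1$, so the endpoint and its exponent agree while $\delta$ does not. For the radius 0.5 they are $167.0\pm10.8$ GeV, $1.9\pm0.6$ and $3.0\pm0.3$, which do not agree. The fitted endpoint rises in less peripheral events, as the ordering of Section 5.2 suggests.

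A power-like spectrum is therefore not in itself evidence against string fusion. We do not claim a quantitative description of these data. The jets were taken in a narrow angular interval, whereas $f(x)$ is integrated over transverse momenta. The terms with $n\ge3$ need not be small at the densities of the experiment, and its authors attach physical meaning only to $E_0$.

Our derivations have the following limits. For pions the ordering is proved for all the averaged slopes $\beta_k$, while the ordering at each $x$ is proved only for the string ends. The law (\ref{sx}) is asymptotic and refers to the Poisson limit, and (\ref{law}) is only a summary of Table 2. At finite energy we have the upper bound on the moments and the inequality for exponents independent of $X$, but we have not calculated the full $1/Y$ correction to the slopes.

\end{document}
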